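\documentclass[reqno, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\eps{\varepsilon}
\newcommand\pG{\partial\Gamma}
\newcommand\bG{\bar\Gamma}
\newcommand\PP{\mathbb P}

\begin{document}

\title[The ratio set of a harmonic measure]{A short computation of the
ratio set of a harmonic measure on the boundary of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izumi, Neshveyev and Okayasu proved that for a finite range random
walk on a nonelementary hyperbolic group the ratio set of the harmonic
measure is generated by the values of the Martin kernel at attracting
fixed points, so that type III$_0$ does not occur. We give a short
proof. Both inclusions are deduced from one equicontinuity property of
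the Martin kernel, which we obtain by counting the visits of a random
path to balls.
\end{abstract}

\maketitle

\section*{Introduction}

A nondegenerate finite range random walk on a nonelementary hyperbolic
group $\Gamma$ converges to the Gromov boundary $\pG$, and the law
$\nu$ of its limit is quasi-invariant. Ancona~\cite{a} identified
$\pG$ with the Martin boundary of the walk. The Radon--Nikodym cocycle
of $\nu$ is therefore continuous, and for an element $g$ of infinite
order it has a well-defined value $r(g)$ at the attracting fixed point
of $g$. Izumi, Neshveyev and Okayasu~\cite{ino} showed that the closed
group generated by these numbers is the nonzero part of the ratio set
of $\nu$.

Their proof is modelled on work of R.~Bowen~\cite{rb}. It goes through
Ancona's inequality for walks restricted to subsets, a Harnack
inequality at infinity, H\"older continuity of the Martin kernel, a
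Gibbs property of $\nu$, a differentiation theorem and a Livschitz
type theorem. Since then, other approaches to H\"older continuity have
appeared, see e.g.~\cite{go}. L.~Bowen~\cite{lb} has excluded type
III$_0$ for quasiconformal measures, without computing the ratio set.
For conformal measures, essential values of the Busemann cocycle are
produced by covering arguments which go back to Roblin~\cite{ro}, see
\cite{lo,ki}.

We prove the theorem of~\cite{ino} in full generality without any of
the six steps just listed. We take for granted Ancona's identification
of the boundary, which is needed to state the theorem, the spectral
gap for nonamenable groups, and textbook facts. No inequality of
Ancona type is assumed.

The only estimate in the proof says that a random path joining two
visually separated points is likely to meet a fixed finite set. This
is a case of a theorem of Gekhtman, Gerasimov, Potyagailo and
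Yang~\cite[Theorem~1.2]{ggpy}, a probabilistic version of a lemma of
Karlsson~\cite{kar}. Like them we use a Floyd metric and a tail bound
for the length of a path, but we replace their multiscale construction
by a union bound, and the proof then takes a few lines. It follows
that the Martin kernel is equicontinuous away from its pole.

To show that $r(g)$ belongs to the ratio set we use conjugates
$hgh^{-1}$, as in~\cite{ino}, but we let the random walk choose $h$.
Martingale convergence then does the work of the Gibbs property and
the differentiation theorem. The property of $\nu$ involved here is
Jaworski's strong approximate transitivity~\cite{j}, which was applied
to horosphere foliations by Kaimanovich~\cite{kai}. For the opposite
inclusion we approximate each nonzero element of the ratio set by
quotients $r(bg^n)/r(ag^n)$. Products of this form are also used in
the proof of the Livschitz type theorem in~\cite[Section~5]{ino}, but
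here no cohomological equation has to be solved.

\bigskip
\section{Preliminary}

Let $\Gamma$ be a nonelementary hyperbolic group, and let $\mu$ be a
finitely supported probability measure on $\Gamma$ which is
nondegenerate, that is, its support generates $\Gamma$ as a semigroup.
We do not assume that $\mu$ is symmetric. Choose a finite symmetric
set $S$ containing the support. We write $|x|$ for the corresponding
word length and put $B_k=\{x\in\Gamma\mid |x|\le k\}$.

The following facts can be found in~\cite[Chapitres~7 and~8]{gh}. The
group $\Gamma$ is nonamenable and has elements of infinite order. It
acts by homeomorphisms on the compact space $\bG=\Gamma\cup\pG$. The
boundary $\pG$ has no isolated points, and every orbit in it is dense.
If $g$ has infinite order, then $|g^n|\ge\kappa n$ for some $\kappa>0$
and all $n\ge1$, and the sequences $g^{\pm n}$ converge to distinct
fixed points $g^\pm\in\pG$ of $g$. Moreover, $g^n\xi\to g^+$ uniformly
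for $\xi$ in any compact subset of $\pG\setminus\{g^-\}$.

There exist $0<\tau<1$ and a metric $\rho$ on $\bG$ defining its
topology such that
\begin{equation}\label{eStep}
\rho(x,xs)\le\tau^{|x|}\ \ \text{for}\ x\in\Gamma,\ s\in S.
\end{equation}
Up to a constant factor, this is the visual (or Floyd) metric obtained
by giving arc length in the Cayley graph the density $\tau^{|\cdot|}$,
with $\tau$ close to $1$, see~\cite[Chapitre~11]{cdp}.

\smallskip

By a path of length $n\ge0$ we mean a sequence $(x_0,\dots,x_n)$ in
$\Gamma$ whose weight $\prod_{i=1}^n\mu(x_{i-1}^{-1}x_i)$ is positive.
Let $p^{(n)}(x,y)$ be the total weight of the paths of length $n$ from
$x$ to $y$, and let $G(x,y)=\sum_n p^{(n)}(x,y)$ be the Green
function. There are $C>0$ and $0<\theta,c<1$ such that for all $x$,
$y$ and $n$
\begin{equation}\label{eGreen}
\sum_{m\ge n}p^{(m)}(x,y)\le C\theta^n
\qquad\text{and}\qquad
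G(x,y)\ge c^{|x^{-1}y|}.
\end{equation}
Indeed, by nonamenability the Markov operator $P$ of the walk has
spectral radius less than $1$ on $\ell^2(\Gamma)$~\cite{dg}, and
$p^{(m)}(x,y)\le\|P^m\|$. For the second inequality fix a path from
the unit $e$ to each $s\in S$, let $c$ be a lower bound for their
weights, and concatenate translates of these paths.

By Ancona's identification of the boundary~\cite{a}, see also
\cite[Section~27]{w}, for every $x\in\Gamma$ the Martin kernel
$K(x,y)=G(x,y)/G(e,y)$ extends to a continuous function of $y\in\bG$.
General Martin theory~\cite[Section~24]{w} then shows that the random
walk $\{X_n\}_n$ started at $e$ converges almost surely to a point
$X_\infty\in\pG$. The law $\nu$ of $X_\infty$ is the harmonic measure.
It is quasi-invariant, with $dg\nu/d\nu=K(g,\cdot)$. Its support is
closed and invariant, so every nonempty open subset of $\pG$ has
positive measure.

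The identity $K(gh,y)=K(g,y)K(h,g^{-1}y)$ passes from $\Gamma$ to
$\bG$ by continuity, and for $h=g^{-1}$ it shows that $K$ has no
zeros. Hence the functions
$$
\sigma(g,\xi)=\log K(g^{-1},\xi),\qquad g\in\Gamma,
$$
are continuous in $\xi\in\pG$ and satisfy
\begin{equation}\label{eCocycle}
\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi).
\end{equation}

Finally, let $A\subset\pG$ be a Borel set. By the Markov property and
the martingale convergence theorem, almost surely
\begin{equation}\label{eLevy}
\nu(X_n^{-1}A)=\PP(X_\infty\in A\mid X_0,\dots,X_n)
\longrightarrow 1_A(X_\infty).
\end{equation}
Applied to invariant sets, this shows that the action on $(\pG,\nu)$
is ergodic.

\bigskip
\section{A Karlsson type lemma and equicontinuity of the Martin kernel}

Dividing the weights by $G(x,y)$ we get a probability measure
$\PP_{x,y}$ on the set of all paths from $x$ to $y$.

\begin{lemma}\label{Visit}
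For every $\eps>0$ there is a finite set $B\subset\Gamma$ such that
$$
\PP_{x,y}(\text{the path avoids } B)\le\eps
$$
for all $x,y\in\Gamma$ with $\rho(x,y)>\eps$.
\end{lemma}

\begin{proof}
For a path $(x_0,\dots,x_n)$ let $N_k$ be the number of indices $i$
such that $x_i\in B_k$. We claim that for all $x,y\in\Gamma$ and
$k\ge1$
\begin{equation}\label{eVisit}
\PP_{x,y}(N_k>k^2)\le C\theta^{k^2}c^{-2k}.
\end{equation}
Cut a path which meets $B_k$ into three pieces at its first and last
visits to $B_k$, say at the points $u$ and $v$. Once the two outer
pieces are fixed, the middle piece can be any path from $u$ to $v$.
Since weights multiply, its conditional law is $\PP_{u,v}$. If
$N_k>k^2$, the middle piece has length at least $k^2$. As
$|u^{-1}v|\le2k$, by \eqref{eGreen} this event has
$\PP_{u,v}$-probability at most $C\theta^{k^2}c^{-2k}$. Averaging over
the outer pieces gives \eqref{eVisit}.

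Now choose $R\in\mathbb N$ so large that
$$
\sum_{k>R}k^2\tau^k\le\eps
\qquad\text{and}\qquad
\sum_{k>R}C\theta^{k^2}c^{-2k}\le\eps,
$$
and put $B=B_R$. If a path from $x$ to $y$ avoids $B$, then by
\eqref{eStep}
$$
\eps<\rho(x,y)\le\sum_{i}\tau^{|x_i|}\le\sum_{k>R}N_k\tau^k.
$$
Hence $N_k>k^2$ for some $k>R$. By \eqref{eVisit} this has probability
at most~$\eps$.
\end{proof}

The lemma reduces the study of the functions $K(x,\cdot)$ away from
$x$ to that of finitely many of them.

\begin{proposition}\label{Equi}
Let $\{h_n\}_n$ be a sequence in $\Gamma$ such that
$h_n^{-1}\to\alpha\in\bG$. Then the functions $\sigma(h_n,\cdot)$ are
equicontinuous at every point $\beta\in\pG\setminus\{\alpha\}$.
\end{proposition}

\begin{proof}
Let $0<\eps<\min\{1,\rho(\alpha,\beta)\}$, and take $B$ from
Lemma~\ref{Visit}. The finitely many functions $K(w,\cdot)$, $w\in B$,
are continuous and positive. So there are $n_0$ and a neighbourhood
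$V\subset\pG$ of $\beta$ such that
$$
\rho(h_n^{-1},\xi)>\eps
\qquad\text{and}\qquad
K(w,\xi)\le(1+\eps)K(w,\eta)
$$
for all $n\ge n_0$, $w\in B$ and $\xi,\eta\in V$.

Fix $n\ge n_0$ and put $x=h_n^{-1}$. Let $f(w)$ be the probability
that the walk started at $x$ meets $B$ and does so first at $w$, time
zero included. Then $\sum_{w\in B}f(w)G(w,y)$ is the total weight of
the paths from $x$ to $y$ which meet $B$. It therefore lies between
$(1-\eps)G(x,y)$ and $G(x,y)$ if $\rho(x,y)>\eps$. Dividing by
$G(e,y)$ and letting $y$ tend to $\xi\in V$ and to $\eta\in V$, we
obtain
\begin{align*}
(1-\eps)K(x,\xi)&\le\sum_{w\in B}f(w)K(w,\xi)\\
&\le(1+\eps)\sum_{w\in B}f(w)K(w,\eta)\le(1+\eps)K(x,\eta).
\end{align*}
Thus for $n\ge n_0$ the oscillation of $\sigma(h_n,\cdot)$ on $V$ is
at most $\log\frac{1+\eps}{1-\eps}$. After shrinking $V$, the same
holds for $n<n_0$ by continuity. Since $\eps$ can be arbitrarily
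small, the proposition follows.
\end{proof}

\bigskip
\section{The ratio set of a harmonic measure}

Following~\cite{ino}, put $r(g)=K(g^{-1},g^+)$ if $g\in\Gamma$ has
infinite order, and $r(g)=1$ otherwise. In the first case
$\log r(g)=\sigma(g,g^+)$. Furthermore, every path from $e$ to $g^n$
then has length at least $\kappa n$, so by \eqref{eGreen}
\begin{equation}\label{eLess}
r(g)=\lim_{n\to\infty}\frac{G(e,g^{n+1})}{G(e,g^n)}
=\lim_{n\to\infty}G(e,g^n)^{1/n}\le\theta^\kappa<1.
\end{equation}

A number $\lambda\ge0$ belongs to the ratio set $r(\Gamma,\pG,\nu)$
if, whenever $\eps>0$ and $\nu(A)>0$, there is $\gamma\in\Gamma$ such
that
$$
\nu\{\xi\in A\cap\gamma^{-1}A\mid
|K(\gamma^{-1},\xi)-\lambda|<\eps\}>0.
$$
For $\lambda>0$ we may equivalently use the condition
$|\sigma(\gamma,\xi)-\log\lambda|<\eps$, and we shall do so. As for
any ergodic nonsingular action, the ratio set is closed and its
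nonzero elements form a multiplicative
group~\cite[Proposition~8.5]{fm}. Type III$_0$ means that the ratio
set is $\{0,1\}$.

\begin{theorem}[Izumi--Neshveyev--Okayasu]\label{Main}
For every nonelementary hyperbolic group $\Gamma$ and every finitely
supported nondegenerate probability measure $\mu$ on it, with harmonic
measure $\nu$, the group $r(\Gamma,\pG,\nu)\setminus\{0\}$ is the
smallest closed subgroup of $(0,+\infty)$ containing $r(g)$ for all
$g\in\Gamma$. The orbit equivalence relation of $\Gamma$ on
$(\pG,\nu)$ is thus not of type {\rm III}$_0$.
\end{theorem}

We need one lemma for each inclusion.

\begin{lemma}\label{Essential}
If $g\in\Gamma$ has infinite order, then $r(g)\in r(\Gamma,\pG,\nu)$.
\end{lemma}

\begin{proof}
Let $\nu(A)>0$ and $\eps>0$. By \eqref{eLevy} there are $h_n\in\Gamma$
with $\nu(h_n^{-1}A)\to1$. Since $a\nu$ is absolutely continuous with
respect to $\nu$, we even have
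\begin{equation}\label{eFull}
\nu(a^{-1}h_n^{-1}A)\to1\ \ \text{for every}\ a\in\Gamma.
\end{equation}
Passing to a subsequence we may assume that
$h_n^{-1}\to\alpha\in\bG$. We may also assume that $\alpha\ne g^+$:
otherwise replace $h_n$ by $h_nb$, where $b\in\Gamma$ does not fix
$g^+$. This preserves \eqref{eFull}.

By Proposition~\ref{Equi} there is an open neighbourhood $V$ of $g^+$
on which $\sigma(g,\cdot)$ and all the functions $\sigma(h_n,\cdot)$
have oscillation less than $\eps$. The open set $V\cap g^{-1}V$
contains $g^+$, so it has positive measure. By \eqref{eFull}, for
$h=h_n$ with $n$ large the set
$$
W=V\cap g^{-1}V\cap h^{-1}A\cap g^{-1}h^{-1}A
$$
has positive measure as well. Put $\gamma=hgh^{-1}$. Then $\nu(hW)>0$
and $hW\subset A\cap\gamma^{-1}A$. For $\xi\in W$ identity
\eqref{eCocycle} gives
$$
\sigma(\gamma,h\xi)=\sigma(hg,\xi)-\sigma(h,\xi)
=\sigma(g,\xi)+\bigl(\sigma(h,g\xi)-\sigma(h,\xi)\bigr).
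$$
As $\xi$, $g\xi$ and $g^+$ all lie in $V$, this differs from
$\sigma(g,g^+)=\log r(g)$ by less than~$2\eps$.
\end{proof}

\begin{lemma}\label{Period}
Let $g\in\Gamma$ have infinite order, and let $a\in\Gamma$ satisfy
$ag^+\ne g^-$. Then, as $n\to\infty$,
$$
\log r(ag^n)=\sigma(a,g^+)+\sigma(g^n,ag^+)+o(1).
$$
\end{lemma}

\begin{proof}
We first locate the attracting point of $ag^n$ by a standard argument,
which is also used in~\cite[Section~5]{ino}. Let
$U\subset\pG\setminus\{g^-\}$ be a compact neighbourhood of $ag^+$.
The sets $ag^nU$ shrink to the nonisolated point $ag^+$, so
$ag^nU\subsetneq U$ for large $n$. For such $n$ the element $ag^n$ has
infinite order. The forward orbit under $ag^n$ of any point of $U$
other than $(ag^n)^-$ stays in $U$ and converges to $\xi_n=(ag^n)^+$,
whence $\xi_n\in U$. Since $U$ can be arbitrarily small,
$\xi_n\to ag^+$. Therefore $g^n\xi_n=a^{-1}\xi_n\to g^+$.

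By \eqref{eCocycle} we have
$$
\log r(ag^n)=\sigma(a,g^n\xi_n)+\sigma(g^n,\xi_n).
$$
The first term tends to $\sigma(a,g^+)$ by continuity. The second is
$\sigma(g^n,ag^+)+o(1)$ by Proposition~\ref{Equi} with $h_n=g^n$ and
$\alpha=g^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\Lambda$ be the closed subgroup of $(0,+\infty)$ generated by the
numbers $r(g)$. It is contained in the ratio set by
Lemma~\ref{Essential}.

Conversely, let $\lambda>0$ be in the ratio set, and let $\eps>0$. Fix
an element $g$ of infinite order. By Proposition~\ref{Equi} there is a
nonempty open set $V\subset\pG\setminus\{g^-\}$ on which all the
functions $\sigma(g^n,\cdot)$, $n\ge1$, have oscillation less than
$\eps$. Since $\nu(V)>0$, for some $\gamma\in\Gamma$ the open set
$$
\{\xi\in V\cap\gamma^{-1}V\mid|\sigma(\gamma,\xi)-\log\lambda|<\eps\}
$$
is nonempty. It thus contains a point $ag^+$ of the dense orbit
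$\Gamma g^+$. Both $ag^+$ and $\gamma ag^+$ lie in $V$, so
Lemma~\ref{Period} applies to $a$ and to $\gamma a$. Subtracting, and
using $\sigma(\gamma a,g^+)-\sigma(a,g^+)=\sigma(\gamma,ag^+)$, we get
$$
\log\frac{r(\gamma ag^n)}{r(ag^n)}
=\sigma(\gamma,ag^+)
+\bigl(\sigma(g^n,\gamma ag^+)-\sigma(g^n,ag^+)\bigr)+o(1).
$$
For large $n$ the right hand side is within $3\eps$ of $\log\lambda$.
Since $\eps$ was arbitrary and $\Lambda$ is closed,
$\lambda\in\Lambda$.

Finally, $\Lambda\ne\{1\}$ by \eqref{eLess}, which excludes type
III$_0$.
\end{proof}

\bigskip

\end{document}
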